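\documentclass[10pt,a4paper]{article}
\usepackage{geometry,amsmath,amssymb,amsthm}

\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\theoremstyle{definition}
\newtheorem{rema}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Ql}{\overline{\mathbb{Q}}_\ell}
\newcommand{\sha}{\mathrm{Sha}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Sym}{Sym}
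\DeclareMathOperator{\Fr}{Fr}

\title{Exponentially large regulators of elliptic curves\\ in every odd characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
For every finite field $\F_q$ of odd characteristic $p$, we give an explicit sequence of elliptic curves over $\F_q(t)$ whose N\'eron--Tate regulators are at least $H^{1/2-o(1)}$, where $H$ is the exponential differential height. The exponent is independent of $q$, and the bound already holds for the $p$-part of the regulator. It follows that the Tate--Shafarevich groups of these curves, if finite, have order at most $H^{1/2+o(1)}$.

We construct many orthogonal points and show that they are essentially indivisible by $p$. A study of iterated convolutions of $\ell$-adic sheaves then shows that they account for almost all of the rank.

\smallskip
\noindent{\it Math. Subj. Classification:} 11G05, 11G40, 11G50, 11T23, 14J27.

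\section*{Introduction}

Fix a finite field $\F_q$ of odd characteristic $p$ and put $K=\F_q(t)$. For a nonisotrivial elliptic curve $E/K$, write $\Reg(E)$ for its regulator, $\sha(E)$ for its Tate--Shafarevich group and $H(E)=q^{\deg\Delta_{\min}(E)/12}$ for its height. Hindry and Pacheco \cite[Cor.~1.13]{HP} proved that, among curves with finite $\sha(E)$,
\begin{equation}\label{eq.HP}
o(1)\le \frac{\log\big(|\sha(E)|\cdot\Reg(E)\big)}{\log H(E)}\le 1+o(1)\qquad(H(E)\to\infty).
\end{equation}
Following Hindry \cite{Hi}, a family along which this ratio tends to $1$ is said to satisfy an analogue of the Brauer--Siegel theorem. Several Kummer families do so \cite{HP,U4}. Griffon \cite{Gr} showed the same for the Artin--Schreier family
\begin{equation}\label{eq.AS}
y^2=x(x+16\gamma)\big(x+(t^{q^a}-t)^2\big)\qquad(\gamma\in\F_q^\times,\ a\ge1).
\end{equation}

These results concern a product, and one wants to know how large each factor can be. The Tate--Shafarevich group can account for the whole product \cite{GW,GU}, and Ulmer's treatment of the Kummer families \cite{U4} rests on the size of its $p$-primary part. The regulator is harder to bound from below. The general lower bounds of \cite{HP,AHP} are smaller than any positive power of $H(E)$, and we have not found in the literature a sequence over a fixed global field whose regulators are proved to exceed such a power. Explicit points are not enough, because they may be highly divisible in $E(K)$. This does happen in the Legendre family \cite{U3}.

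Our main result gives such a sequence in every odd characteristic, with an absolute exponent.

\begin{itheo}\label{th.A}
Let $\F_q$ be a finite field of odd characteristic $p$, and let $\gamma\in\F_q^\times$. For $a\ge1$, let $E_a$ be the elliptic curve over $K=\F_q(t)$ given by
\[
y^2=x(x+16\gamma)(x+V_a(t)),\qquad V_a(t)=\big(t^{q^a+1}-1-4\gamma\big)^2-4\gamma\big(t^{q^a}-t\big)^2 .
\]
Then $H(E_a)=q^{q^a+1}$ and
\[
\liminf_{a\to\infty}\frac{\log\Reg(E_a)}{\log H(E_a)}\ge\frac12 .
\]
The same inequality holds when $\Reg(E_a)$ is replaced by its $p$-part $p^{\ord_p\Reg(E_a)}$.
\end{itheo}

The theorem is unconditional. Its proof requires the asymptotic size of the rank, which we determine without computing the $L$-function.

\begin{itheo}\label{th.B}
As $a\to\infty$, the rank of $E_a(K)$ and the analytic rank of $E_a$ are both asymptotic to $q^a/(2a)$.
\end{itheo}

Theorem \ref{th.A} has the following consequences.

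\begin{itheo}\label{th.C}
\begin{enumerate}
\item[(i)] As $a\to\infty$ through values for which $\sha(E_a)$ is finite,
\[
|\sha(E_a)|\le H(E_a)^{1/2+o(1)}\qquad\text{and}\qquad |\sha(E_a)|\cdot\Reg(E_a)\ge H(E_a)^{1/2-o(1)}.
\]
\item[(ii)] Let $K'/K$ be a separable extension of degree $e$ with constant field $\F_q$. Then
\[\Reg(E_a/K')\ge H(E_a/K')^{1/(2e)-o(1)}.\]
Thus exponentially large regulators occur over every global function field of odd characteristic.
\end{enumerate}
\end{itheo}

In particular, there is no odd characteristic in which $|\sha|$ alone obeys a Brauer--Siegel law. We do not reach the exponent $1$ allowed by \eqref{eq.HP}, and we do not prove that $\sha(E_a)$ is finite. Nor do we decide whether the ratio in \eqref{eq.HP} has limit points smaller than $1$, as conjectured in \cite{HP}.

\paragraph{}
The paper is organised as follows. Section \ref{s.family} describes a quartic model of $E_a$, which differs from a model of \eqref{eq.AS} by an inversion $x\mapsto1/x$ in one factor. In section \ref{s.points} we find about $q^a/(2a)$ independent points whose height pairings are all divisible by $q^a$. They come from the fact that a $(q^a+1)$-th power is a square, which also underlies the explicit points in \cite{U2,PU}. Section \ref{s.div} shows that these points stay essentially independent modulo $p$. It uses logarithmic differentials, in the spirit of explicit $p$-descent \cite{Vo}.

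If $E_a(K)$ had twice as large a rank, the remaining points could cancel this divisibility in the regulator. Sections \ref{s.conv} and \ref{s.rank} exclude this and prove Theorem \ref{th.B}. As in Brumer's work \cite{Br}, the rank is bounded in terms of character sums. We rewrite these as traces on the cohomology of an iterated convolution. This is a variant of the Weil descent used by Rojas-Le\'on \cite{RL}, and a similar exchange between Frobenius and composition of kernels appears in Kontsevich's notes \cite{Ko}. The key step is an irreducibility statement, Proposition \ref{p.irr}. Its proof combines Griffon's identity with Kloosterman sums and a control of local monodromy in the style of Katz \cite{K3}. Theorems \ref{th.A} and \ref{th.C} are proved in sections \ref{s.reg} and \ref{s.BS}.

\numberwithin{equation}{section}
\section{The family of elliptic curves $E_a$}\label{s.family}

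We fix $q$ and $\gamma$, and implied constants may depend on them. Let $k$ be an algebraic closure of $\F_q$. Choose $\delta\in\F_{q^2}$ with $\delta^2=4\gamma$, and put
\[Q=q^a,\qquad f(z)=z^2-4\gamma=(z-\delta)(z+\delta).\]

\subsection{A quartic model}

Let $F=f_2x^2+f_1x+f_0$ and $G=g_2x^2+g_1x+g_0$ be quadratics, regarded as binary forms, over a field of odd characteristic. Assume that their discriminants $\Delta_F,\Delta_G$ are nonzero, and put $B=f_1g_1-2f_0g_2-2f_2g_0$. The resultant of $F$ and $G$ is $(B^2-\Delta_F\Delta_G)/4$. If it is nonzero, the curve $y^2=FG$ has genus one. By the classical formula for quartics (see \cite{An}), its Jacobian is
\[y^2=x\big((x+B/2)^2-\Delta_F\Delta_G/4\big).\]
Suppose that $\Delta_F=\Delta_G=16\gamma$, and put $V=8\gamma-B/2$. Then the resultant is $V(V-16\gamma)$, and a translation of $x$ turns the Jacobian into $y^2=x(x+16\gamma)(x+V)$.

From now on, we take
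\[
F=f(x-t)=(x-t)^2-4\gamma,\qquad G=x^2f(x^{-1}-t^Q)=(t^{2Q}-4\gamma)x^2-2t^Qx+1 .
\]
Both discriminants equal $16\gamma$, and expanding gives $V=V_a(t)$. Therefore $E_a$ is the Jacobian of
\begin{equation}\label{eq.C}
C_a:\quad y^2=FG .
\end{equation}
The same holds after specialising $t$ to any $\tau\in k$ with $V_a(\tau)\ne0,16\gamma$.

Call $\tau\in k$ \emph{special} if $F$ and $G$ become proportional at $t=\tau$, or equivalently if $FG$ becomes a square. Since the discriminants are equal, the ratio must be $\pm1$. Comparing constant coefficients shows that every special $\tau$ is a root of
\[\Pi(t)=f(t)^2-1 .\]
So there are at most four special values.

\subsection{Bad reduction and invariants}

\begin{prop}\label{p.red}
The curve $E_a$ is nonisotrivial and semistable. Its bad fibers at finite places have type $\mathrm I_2$ or $\mathrm I_4$, and its fiber at $\infty$ has type $\mathrm I_{4Q+4}$. One has $H(E_a)=q^{Q+1}$, and the conductor has degree at most $4Q+5$.
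\end{prop}

\begin{proof}
Up to a constant, the discriminant is $V_a^2(V_a-16\gamma)^2$. At a zero of order $n$ of $V_a(V_a-16\gamma)$, exactly two roots of the cubic meet, so the fiber has type $\mathrm I_{2n}$. For signs $\epsilon,\epsilon'$, put $l_{\epsilon\epsilon'}=(t+\epsilon\delta)(t^Q+\epsilon'\delta)-1$. This polynomial is separable, because its derivative is $t^Q+\epsilon'\delta$. We have $V_a=l_{+-}l_{-+}$ and $V_a-16\gamma=l_{++}l_{--}$, so $n\le2$.

The polynomial $V_a$ is monic of degree $2Q+2$. Rescaling $x$ by $t^{2Q+2}$ shows that the fiber at $\infty$ has type $\mathrm I_{4Q+4}$. Hence $\deg\Delta_{\min}=8(Q+1)+4(Q+1)$, and the remaining assertions follow.
\end{proof}

\subsection{Heights and the $L$-function}

We normalise the N\'eron--Tate pairing $\langle\cdot,\cdot\rangle$ as in \cite{Sh}, so that it has rational values. The regulator is its determinant on the Mordell--Weil group modulo torsion. We need two standard properties.
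\begin{enumerate}
\item[(H1)] Let $D,D'$ be divisors on a smooth projective model over $k$ of $C_a$, both orthogonal to every component of every fiber. Then their classes in $E_a(k(t))$ satisfy $\langle D,D'\rangle=-D\cdot D'$.
\item[(H2)] The pairing of two points is an integer minus a sum of local terms. The term at a fiber of type $\mathrm I_n$ lies in $\frac1n\Z$. It vanishes if either point meets the identity component.
\end{enumerate}

By the theorems of Grothendieck and Deligne (see \cite{U1}),
\[L(E_a,T)=\prod_{j=1}^b\big(1-qe^{i\theta_j}T\big)\in\Z[T],\qquad \theta_j\in\mathbb R .\]
Here $b$ is the degree of the conductor minus $4$, so $b\le4Q+1$. The analytic rank $\rho_a$ is the order of vanishing at $T=q^{-1}$. Tate \cite{Ta} proved that $\rk E_a(K)\le\rho_a$.

\section{Explicit points and their heights}\label{s.points}

Let $Z=\{c\in k:c^{Q+1}=1\}$. For $c\in Z$ we have $c^{-1}=c^Q$, and hence $G(c)=c^2f(c-t)^Q$. This gives the points
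\[P_c^\pm=(c,\pm y_c),\qquad y_c=c\,f(c-t)^{(Q+1)/2},\]
of $C_a(k(t))$. The point $P_1^+$ is $K$-rational, so $C_a\simeq E_a$. For $\mathbf m=(m_c)\in\Z^Z$, put
\[D_c=P_c^+-P_c^-,\qquad D(\mathbf m)=\sum_{c\in Z}m_cD_c .\]
We use the same notation for the classes of these divisors in $E_a(k(t))$.

Let $S$ be the double cover of $\PP^1\times\PP^1$ over $k$ defined by \eqref{eq.C}, and let $\iota$ be its involution $y\mapsto-y$. The branch curve has four smooth components,
\[x=t\pm\delta\qquad\text{and}\qquad 1/x=t^Q\pm\delta ,\]
so $S$ is normal. Over $t\ne\infty$, the two components of each pair are disjoint. The first pair has tangents $dx=dt$ and the second has tangents $dx=0$. Hence all singularities of $S$ over $t\ne\infty$ are nodes. Over $t=\infty$, the branch curve only contains the points $x=0$ and $x=\infty$.

\begin{prop}\label{p.height}
There is a subgroup $M\subset\Z^Z$, defined by at most five homogeneous linear equations, such that
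\[\langle D(\mathbf m),D(\mathbf m')\rangle=4Q\sum_{c\in Z}m_cm'_c\qquad\text{for all }\mathbf m,\mathbf m'\in M .\]
\end{prop}

\begin{proof}
We work on the minimal resolution of $S$, to which $\iota$ lifts, and we view the $P_c^\pm$ as sections over the $t$-line. For $c\ne c'$, the divisors $D_c$ and $D_{c'}$ are disjoint.

Let us compute $D_c^2$. The line $x=c$ meets the branch curve only at $t=c\pm\delta$. These two points are nodes of the branch curve, and the intersection multiplicity at each is $Q+1$. Near such a point, the resolution is the double cover of the blow-up. After blowing up, the line meets the branch curve with multiplicity $Q-1$ and the exceptional line with multiplicity $1$. So each of the two points contributes $(Q-1)/2$ to $P_c^+\cdot P_c^-$, and the exceptional curves $X_1,X_2$ above them satisfy $X_i\cdot P_c^\pm=1$. The fiber of the function $x$ over $c$ is $P_c^++P_c^-+X_1+X_2$, and it is orthogonal to $P_c^\pm$. Therefore
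\[P_c^+\cdot P_c^-=Q-1,\qquad (P_c^\pm)^2=-(Q+1),\qquad D_c^2=-4Q .\]

Now consider the components of the fibers over the $t$-line. Since $\iota D_c=-D_c$, the divisor $D_c$ is orthogonal to every $\iota$-stable component. The stable components include the exceptional curves over $t\ne\infty$ and the strict transforms of the fibers at non-special $\tau\in k$. The exceptional curves over $t=\infty$ lie above $x\in\{0,\infty\}$, so they miss $D_c$. What remains is one pair of components, exchanged by $\iota$, above each special $\tau$ and above $\infty$.

Let $M$ consist of those $\mathbf m$ for which $D(\mathbf m)$ is orthogonal to one member, and hence to both members, of each of these at most five pairs. The formula follows from (H1).
\end{proof}

Let $\omega_a$ be the number of orbits of $c\mapsto c^q$ on $Z$. The length of each orbit divides $2a$. If it divides $a$, then $c=\pm1$. Any other length smaller than $2a$ is at most $2a/3$. Hence
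\begin{equation}\label{eq.omega}
\omega_a=\frac{Q}{2a}+O(Q^{2/3}).
\end{equation}
We put
\[\Lambda=\{\mathbf m\in M: m_{c^q}=m_c\text{ for all }c\in Z\}.\]
This is a direct summand of $\Z^Z$ of rank at least $\omega_a-5$. Frobenius maps $P_c^\pm$ to $P_{c^q}^\pm$, so $D(\mathbf m)\in E_a(K)$ for all $\mathbf m\in\Lambda$.

\begin{rema}
If one replaces $G$ by $f(x-t^Q)$, the Jacobian becomes the curve \eqref{eq.AS}. Every $\tau\in\F_Q$ is then special, and the local terms destroy the divisibility of the heights by $Q$. The inversion is there to remove these fibers.
\end{rema}

\section{Divisibility by $p$}\label{s.div}

\begin{prop}\label{p.sat}
Let $\mathbf m\in\Z^Z$. If $D(\mathbf m)\in pE_a(k(t))$, then all the $m_c$ are congruent to each other modulo $p$.
\end{prop}

\begin{proof}
By hypothesis, there is a function $g\in k(S)^\times$ whose divisor on $C_a$ over $k(t)$ is congruent to $D(\mathbf m)$ modulo $p$. Consider the rational $1$-form
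\[\eta=\frac12\Big(\frac{dg}{g}-\iota^*\frac{dg}{g}\Big)\]
on the surface $S$. Since $\iota^*\eta=-\eta$, we can write
\[\eta=\frac{U\,dx+W\,dt}{y}\qquad\text{with }U,W\in k(x,t).\]
Let $\Gamma$ be a prime divisor on $S$, with uniformiser $\varpi$. The form $\eta-n_\Gamma\,d\varpi/\varpi$ is regular at the generic point of $\Gamma$, where
\[n_\Gamma=\tfrac12(\ord_\Gamma g-\ord_{\iota\Gamma}g)\in\F_p .\]
We have $n_\Gamma=\pm m_c$ for $\Gamma=P_c^\pm$. We have $n_\Gamma=0$ for every other $\Gamma$ dominating the $t$-line, and for every $\iota$-stable $\Gamma$. We translate these conditions into conditions on $U$ and $W$, viewed as rational functions of $x$ over $k(t)$.

\begin{itemize}
\item Where $x\ne\infty$ and $FG\ne0$, the forms $dx,dt$ are a local basis. So $W$ has no pole there. The only possible poles of $U$ there are simple, at the points $x=c\in Z$, with residue $m_cy_c$.
\item At $x=\infty$, the function $y/x^2$ is a unit and $dx/x^2,dt$ are a local basis. So $U$ and $W/x^2$ are regular.
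\item Along a component $z=0$ of the branch curve, $y$ is a uniformiser and $dz/y,dt$ are a local basis. For $z=1-x(t^Q\pm\delta)$, the form $dz$ is a unit multiple of $dx$. So $U$ is regular and $W$ vanishes at both roots of $G$.
\item For $z=x-t\mp\delta$, we have $\eta=U\,dz/y+(U+W)\,dt/y$. So $U$ is regular and $U+W$ vanishes at $x=t\pm\delta$.
\end{itemize}
It follows that there are $u,w\in k(t)$ with
\[U=u+\sum_{c\in Z}\frac{m_cy_c}{x-c},\qquad W=wG .\]

Next, let $\Gamma$ be a component of the fiber of $S$ at $\tau\in k$. Then $t-\tau$ is a uniformiser along $\Gamma$, the functions $y$ and $G$ are units, and $dx,dt$ are a local basis. So $w$ has at most a simple pole at $\tau$. If $\tau$ is not special, then $\Gamma$ is $\iota$-stable and $w$ has no pole. Thus $\Pi w\in k[t]$.

Subtract the two equations $(U+W)|_{x=t\pm\delta}=0$ and divide by $2\delta$. This gives
\begin{equation}\label{eq.key}
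\sum_{c\in Z}m_c\,c\,f(t-c)^{(Q-1)/2}=2w\cdot\big(t^{2Q+1}-t^Q-4\gamma t\big).
\end{equation}
After multiplication by $\Pi$, the left side has degree at most $Q+3$, while the right side is zero or has degree at least $2Q+1$. Since $Q\ge3$, both sides vanish.

Put $s_j=\sum_cm_cc^{j+1}\in k$. Suppose that $s_j\ne0$ for some $j$ with $0\le j\le Q-1$, and take $j$ minimal. The polynomial $f^{(Q-1)/2}$ is monic of degree $Q-1$. So the coefficient of $t^{Q-1-j}$ on the left side of \eqref{eq.key} is $(-1)^j\binom{Q-1}{j}s_j=s_j$, which is a contradiction. Hence the function $c\mapsto m_c\in k$ is orthogonal to all the nontrivial characters of the cyclic group $Z$. As $p\nmid Q+1$, it is constant.
\end{proof}

\section{Kloosterman sums and iterated convolutions}\label{s.conv}

Fix a prime $\ell\ne p$, an isomorphism $\Ql\simeq\mathbb C$ and a nontrivial additive character of $\F_q$. For a finite extension $\F/\F_q$, let $\psi$ be the composition of this character with the trace, and let $\lambda$ be the quadratic character of $\F$. Put
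\[Y_\F(z)=\sum_{x\in\F}\lambda\big(x(x+16\gamma)(x+z^2)\big).\]
Griffon \cite[\S3.1]{Gr} proved that, for $z\in\F$ and $\beta\in\F^\times$,
\begin{align}
\sum_{u\in\F}\lambda\big(f(u)f(u-z)\big)&=Y_\F(z)-1+|\F|\cdot\mathbf 1_{z=0},\label{eq.G1}\\
\sum_{z\in\F}Y_\F(z)\psi(\beta z)&=\Big(\sum_{x\in\F^\times}\psi\big(x+\gamma\beta^2/x\big)\Big)^2-|\F| .\label{eq.G2}
\end{align}

Let $\cY$ be the $\Ql$-sheaf on $\A^1_{\F_q}$ given by the first cohomology of the projective cubics $y^2=x(x+16\gamma)(x+z^2)$. It has weights $\le1$ and trace function $-Y_\F$. This family is nonisotrivial and semistable, with nodal fibers at $z=0,\pm2\delta$. So $\cY$ is a geometrically irreducible middle extension of rank $2$, tamely ramified everywhere on $\PP^1$. Its singular points in $\A^1$ are $0,\pm2\delta$, and its stalks there have dimension $1$.

In the rest of this section we work over $k$.

\subsection{Tame perverse sheaves}

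Call a perverse sheaf $\cP$ on $\A^1$ \emph{tame} if it is tamely ramified at every point of $\PP^1$. Let $r(\cP)$ be its generic rank. For $s\in k$, put
\[d_s(\cP)=r(\cP)-\dim\mathcal H^{-1}(\cP)_s+\dim\mathcal H^0(\cP)_s,\qquad d(\cP)=\sum_{s\in k}d_s(\cP).\]
The integer $d_s(\cP)\ge0$ is the dimension of the vanishing cycles at $s$. It is additive in exact sequences.

Let $\widehat\cP[1]$ be the restriction to $\Gm$ of the Fourier transform of $\cP$. Write $I_0$ for the inertia group at $0$. Write $\psi_s$ for the character of the wild inertia group at $\infty$ given by the Artin--Schreier sheaf $\mathcal L_{\psi(s\beta)}$. We use the following consequences of Laumon's theory (see \cite[\S1, \S2]{La} and \cite[Chap.~7]{K2}).
\begin{enumerate}
\item[(F1)] A perverse sheaf $\cP$ is tame if and only if $\widehat\cP$ is lisse on $\Gm$, is tame at $0$, and restricts to a sum of characters $\psi_s$ on the wild inertia at $\infty$. In that case $\psi_s$ has multiplicity $d_s(\cP)$, so $\widehat\cP$ has rank $d(\cP)$.
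\item[(F2)] If $\cP$ is tame, irreducible and not constant, then $\widehat\cP$ is irreducible and the Fourier transform of $\cP$ is its middle extension. Computing the stalk at $0$ by the Euler--Poincar\'e formula gives $\dim\widehat\cP^{I_0}=d(\cP)-r(\cP)$.
\end{enumerate}

Let $\kappa$ be the pullback of the rank $2$ Kloosterman sheaf under $\beta\mapsto\gamma\beta^2$. By \cite{K1}, its geometric monodromy group is $\mathrm{SL}_2$, and $I_0$ acts on it by a single unipotent Jordan block. The right side of \eqref{eq.G2} is the trace function of the irreducible sheaf $\Sym^2\kappa$. By Chebotarev's theorem and (F2), the Fourier transform of $\cY[1]$ is therefore the middle extension of $\Sym^2\kappa[1]$.

By (F1), the wild inertia at $\infty$ acts on $\Sym^2\kappa$ by $\psi_0\oplus\psi_{2\delta}\oplus\psi_{-2\delta}$. Since $p$ is odd, it acts on $\kappa$ by $\psi_\delta\oplus\psi_{-\delta}$. Moreover, $\Sym^n\kappa$ is a cyclic self-dual $I_0$-module. Hence every lisse sheaf $\mathcal W$ on $\Gm$ satisfies
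\begin{equation}\label{eq.inv}
\dim(\mathcal W\otimes\Sym^n\kappa)^{I_0}\le\rk\mathcal W .
\end{equation}

\begin{lemm}\label{l.tensor}
Let $\mathcal V$ be an irreducible lisse sheaf on $\Gm$. If $\mathcal V\otimes\Sym^2\kappa$ is reducible, then $\mathcal V\simeq\mathcal W\otimes\Sym^n\kappa$ for some lisse sheaf $\mathcal W$ and some $n\ge1$.
\end{lemm}

\begin{proof}
The monodromy group $\mathbf G$ of $\mathcal V\oplus\kappa$ is reductive and surjects onto $\mathrm{SL}_2$. Let $\mathbf N$ be the kernel. Exactly one simple ideal of $\mathrm{Lie}\,\mathbf G$ maps onto $\mathfrak{sl}_2$. The corresponding connected subgroup is therefore normal in $\mathbf G$. It maps isomorphically onto $\mathrm{SL}_2$, because $\mathrm{SL}_2$ is simply connected. Thus $\mathbf G=\mathbf N\times\mathrm{SL}_2$, and $\mathcal V=\mathcal W\otimes\Sym^n\kappa$ with $\mathcal W$ an irreducible representation of $\mathbf N$. If $n=0$, then $\mathcal V\otimes\Sym^2\kappa$ is irreducible.
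\end{proof}

\subsection{An irreducibility statement}

Let $j:\Gm\to\A^1$ be the inclusion and let $\mathrm{inv}(x)=1/x$. We consider the two operations
\[\mathsf w\cP=j_!\,\mathrm{inv}^*j^*\cP,\qquad \cP*\cY=R\,\mathrm{sum}_!\big(\cP\boxtimes\cY[1]\big).\]
The first is an exact functor on tame perverse sheaves, and so is the second. Indeed, on Fourier transforms the second is the tensor product with $j_*\Sym^2\kappa$. This sheaf has no punctual sections, so the tensor product preserves perversity, and (F1) gives tameness. We also obtain from (F1) that
\begin{equation}\label{eq.drop}
d_s(\cP*\cY)=d_{s-2\delta}(\cP)+d_s(\cP)+d_{s+2\delta}(\cP).
\end{equation}

Let $\Sigma=\F_{q^2}\subset k$, and put $\nu(\cP)=\sum_{s\notin\Sigma}d_s(\cP)$. The set $k\smallsetminus\Sigma$ is stable under inversion and under translation by $\delta$. Hence
\begin{equation}\label{eq.nu}
\nu(\mathsf w\cP)=\nu(\cP),\qquad \nu(\cP*\cY)=3\,\nu(\cP).
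\end{equation}
For $c\in k$, let $\cP_0(c)$ be the skyscraper sheaf $\Ql$ at $c$, and define $\cP_m(c)=(\mathsf w\cP_{m-1}(c))*\cY$ for $m\ge1$.

\begin{prop}\label{p.irr}
Let $c\notin\Sigma$ and $m\ge1$. Counted with multiplicity, exactly one irreducible constituent $\cF_m$ of $\cP_m(c)$ has $\nu(\cF_m)>0$. It satisfies
\begin{equation}\label{eq.ind}
r(\cF_m)>2\,d_0(\cF_m).
\end{equation}
In particular, $\cP_m(c)$ has no punctual constituent supported outside $\Sigma$.
\end{prop}

\begin{proof}
We argue by induction on $m$, starting from $\cF_0=\cP_0(c)$. Let $\cG$ be the middle extension of $\mathrm{inv}^*j^*\cF_{m-1}$. It is irreducible, and the other constituents of $\mathsf w\cF_{m-1}$ are supported at $0$. By \eqref{eq.nu}, we have $\nu(\cG)=3^{m-1}$. In particular, $\cG$ is not constant. Write $d=d(\cG)$ and $r=r(\cG)$.

We claim that $\widehat\cG\otimes\Sym^2\kappa$ is irreducible. For $m=1$ this is clear, since $\widehat\cG$ has rank one. Let $m\ge2$. Then $r=r(\cF_{m-1})$, and the inertia invariants of $\cG$ at $\infty$ have codimension $d_0(\cF_{m-1})<r/2$. The middle extension to $\PP^1$ of the underlying local system has neither $H^0$ nor $H^2$. Its Euler characteristic $2r-d-d_0(\cF_{m-1})$ is therefore at most $0$. So $d>3r/2$, and (F2) gives
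\begin{equation}\label{eq.third}
\dim\widehat\cG^{I_0}=d-r>d/3 .
\end{equation}

Suppose that the claim fails. By Lemma \ref{l.tensor}, we have $\widehat\cG\simeq\mathcal W\otimes\Sym^n\kappa$ with $n\ge1$. On the wild inertia at $\infty$, the sheaf $\Sym^n\kappa$ is a sum of $n+1$ characters $\psi_s$ with $s\in\Sigma$. So $\mathcal W$ is also a sum of characters $\psi_s$ there. Counting the characters of $\widehat\cG$ with $s\notin\Sigma$ shows that $n+1$ divides $\nu(\cG)=3^{m-1}$. Thus $n+1\ge3$, and \eqref{eq.inv} gives $\dim\widehat\cG^{I_0}\le d/3$. This contradicts \eqref{eq.third} and proves the claim.

It follows that $\cG*\cY$ has exactly one nonconstant constituent $\cF_m$, with $\widehat\cF_m=\widehat\cG\otimes\Sym^2\kappa$. Constant sheaves have no vanishing cycles, so $\nu(\cF_m)=3^m=\nu(\cP_m(c))$. All the other constituents of $\cP_m(c)$ therefore have $\nu=0$.

Finally, (F2) and \eqref{eq.inv} give $r(\cF_m)\ge3d-d=2d$. The points $0,\pm2\delta$ are distinct and lie in $\Sigma$, so \eqref{eq.drop} gives $d_0(\cF_m)\le d-\nu(\cG)<d$. This proves \eqref{eq.ind}.
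\end{proof}

Let $\cK$ be the sheaf $\cY(x'-1/x)$ on $\Gm\times\A^1$, extended by zero to $\A^2$. For $m\ge1$, define sheaves on $\A^2$ by
\[\cR_m^i=R^i\mathrm{pr}_!\Big(\bigotimes_{l=1}^m\cK(x_{l-1},x_l)\Big),\qquad \mathrm{pr}(x_0,\dots,x_m)=(x_0,x_m).\]
They are defined over $\F_q$ and do not depend on $a$.

\begin{coro}\label{c.van}
We have $\cR^i_m=0$ unless $i\in\{m-1,m\}$. Moreover, $\cR^m_m$ vanishes on $(k\smallsetminus\Sigma)^2$.
\end{coro}

\begin{proof}
By base change, the restriction of $\cR^i_m$ to the line $x_0=c$ is $\mathcal H^{i-m}(\cP_m(c))$. The first assertion holds because $\cP_m(c)$ is perverse. If $\mathcal H^0(\cP_m(c))_s\ne0$, then $\cP_m(c)$ has a punctual quotient at $s$. So the second assertion follows from Proposition \ref{p.irr}.
\end{proof}

\section{The zeros of the $L$-function and the rank}\label{s.rank}

\subsection{A character sum}

The Riemann hypothesis bounds the sum below by $O(q^nQ)$. We need to save a power of $Q$ for all $n$ up to any fixed multiple of $a$.

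\begin{prop}\label{p.sum}
Let $A\ge2$ be an integer. For all $a\ge1$ and $1\le n\le Aa$,
\[\Big|\sum_{x\in\F_{q^n}^\times}Y_{\F_{q^n}}(x^Q-1/x)\Big|\ll_A q^nQ^{3/4}.\]
\end{prop}

We use two results in the proof. Here $\Fr$ denotes the $q$-power Frobenius morphism.
\begin{enumerate}
\item[(V)] Let $X/\F_q$ be proper, and let $\Phi=\Fr\circ\Phi'$ for an $\F_q$-morphism $\Phi':X\to X$. Let $\cN$ be a constructible $\Ql$-sheaf on $X_k$ with a morphism $u:\Phi^*\cN\to\cN$. Then the alternating trace of $(\Phi,u)$ on $H^*(X_k,\cN)$ is the sum of the traces of $u$ on the stalks at the fixed points of $\Phi$. This is a special case of \cite[Thm.~2.3.2]{Va}.
\item[(S)] Let $\cR$ be a lisse sheaf on the complement of a divisor $D$ in a smooth projective surface over $\F_q$. There is a constant $C$ such that, on every smooth projective curve $\Gamma\not\subset D$ in the surface, the Swan conductors of $\cR$ add up to at most $C\,(\Gamma\cdot D)$. See \cite[Prop.~3.9]{EK}.
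\end{enumerate}

\begin{proof}[Proof of Proposition \ref{p.sum}]
If $n\le3a/2$, Hasse's bound $|Y_{\F_{q^n}}|\le2q^{n/2}$ suffices. Otherwise, write $n=ma+h$ with $2\le m\le A$ and $|h|\le a/2$. Put $h^\pm=\max(\pm h,0)$.

\smallskip
\emph{The sum as a trace.} Define maps $\pi_1,\dots,\pi_m:\A^m\to\A^2$ and $\Phi:\A^m\to\A^m$ by
\[
\pi_1=\big(x_m^{q^{h^+}},x_1^{q^{h^-}}\big),\qquad \pi_l=(x_{l-1},x_l)\quad(l\ge2),\qquad
\Phi=\big(x_m^{q^{a+h}},x_1^Q,\dots,x_{m-1}^Q\big).
\]
Let $\cN=\bigotimes_l\pi_l^*\cK$. We have $\Phi^m=\Fr^n$. With indices taken modulo $m$, we also have
\[\pi_l\circ\Phi=\Fr^{e_l}\circ\,\pi_{l-1},\qquad e_1=a+h^+,\quad e_2=a-h^-,\quad e_l=a\ \ (l\ge3).\]
The Frobenius structure of $\cK$ thus gives an isomorphism $u:\Phi^*\cN\to\cN$ which permutes the factors cyclically. Since $\sum_le_l=n$, its $m$-th iterate is the Frobenius structure of $\cN$ over $\F_{q^n}$.

The fixed points of $\Phi$ are the points $(x,x^Q,\dots,x^{Q^{m-1}})$ with $x\in\F_{q^n}$. The trace of a cyclic tensor product of linear maps is the trace of their composite. So the trace of $u$ at such a point is the trace of the Frobenius of $\F_{q^n}$ on the stalk $\cK_{(x,x^Q)}$. This equals $-Y_{\F_{q^n}}(x^Q-1/x)$ for $x\ne0$, and it is $0$ for $x=0$.

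The map $\Phi$ extends to $(\PP^1)^m$, and it factors through $\Fr$ because $a+h\ge1$. Apply (V) to the extension of $\cN$ by zero. Up to sign, our sum equals
\begin{equation}\label{eq.lef}
\sum_i(-1)^i\,\mathrm{Tr}\big((\Phi,u)\mid H^i_c(\A^m_k,\cN)\big).
\end{equation}
The sheaf $\cN$ has weights $\le m$, and the $m$-th power of $(\Phi,u)$ is the Frobenius of $\F_{q^n}$. By Deligne's theorem \cite[Thm.~3.3.1]{De}, the eigenvalues of $(\Phi,u)$ on $H^i_c$ have modulus at most $q^{n(m+i)/(2m)}$.

\smallskip
\emph{The Betti numbers.} Let $\Gamma_h\subset\A^2$ be the curve parametrised by $x\mapsto(x^{q^{h^+}},x^{q^{h^-}})$. There is a spectral sequence
\[H^{i'}_c(\Gamma_h,\cR^i_m)\Rightarrow H^{i+i'}_c(\A^m_k,\cN).\]
For $h\ge0$, it comes from base change along $x_0=x_m^{q^h}$. For $h<0$, we first substitute $x_m=x_0^{q^{|h|}}$. This is a universal homeomorphism, and it turns $\pi_1^*\cK$ into a Frobenius pullback of $\cK(x_0,x_1)$, which is isomorphic to $\cK(x_0,x_1)$.

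By Corollary \ref{c.van}, only $i=m-1$ and $i=m$ occur, and $\cR^m_m|_{\Gamma_h}$ is supported on at most $q^2$ points. The latter sheaf contributes dimension $O_A(1)$, in total degree $m$ only.

The stalks of $\cR^{m-1}_m$ have dimension $O_A(1)$, and hence so does its $H^2_c$ on $\Gamma_h$. This sheaf is lisse outside a divisor $D\subset\PP^1\times\PP^1$ which depends only on $m$. Apart from finitely many values of $h$, which only affect the constants, the closure of $\Gamma_h$ is not contained in $D$. Its intersection number with $D$ is $O_A(q^{|h|})$. By (S) and the Euler--Poincar\'e formula, $H^0_c$ and $H^1_c$ have dimension $O_A(q^{|h|})$.

So $H^i_c(\A^m_k,\cN)$ has dimension $O_A(q^{|h|})$ for $i\le m$, has dimension $O_A(1)$ for $i=m+1$, and vanishes for $i>m+1$. The trace \eqref{eq.lef} is therefore
\[\ll_A q^{n+|h|}+q^{n+n/(2m)} .\]
Since $|h|\le a/2$ and $n/(2m)\le3a/4$, the proposition follows.
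\end{proof}

\subsection{Proof of Theorem \ref{th.B}}

For $n\in\Z$, put $\sigma_n=\sum_{j=1}^be^{in\theta_j}$. These numbers are real, and $\sigma_{-n}=\sigma_n$.

\begin{lemm}\label{l.trace}
For $1\le n\le Aa$, we have $\sigma_n=|Z\cap\F_{q^n}|+O_A(Q^{3/4})$.
\end{lemm}

\begin{proof}
Let $\F=\F_{q^n}$. The Weierstrass model of $E_a$ is minimal at all finite places. Expanding the logarithm of the Euler product gives
\[q^n\sigma_n=\sum_{\tau\in\F}\sum_{x\in\F}\lambda\big(x(x+16\gamma)(x+V_a(\tau))\big)+O(1).\]
If $\tau$ is not special, the inner sum differs by $O(1)$ from $\sum_x\lambda(FG(x,\tau))$. For a good fiber, this holds because a genus one curve over $\F$ has as many points as its Jacobian. For a bad fiber, both sums are $O(1)$. The special values of $\tau$ and the terms with $x=0$ contribute $O(q^n)$.

For $x\ne0$, the identity $\lambda(v)=\lambda(v^Q)$ gives
\[\lambda(FG(x,\tau))=\lambda\big(f(x^Q-\tau^Q)f(x^{-1}-\tau^Q)\big).\]
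We sum over $\tau$ by means of \eqref{eq.G1}, with $u=x^Q-\tau^Q$ and $z=x^Q-1/x$. Since $z=0$ exactly when $x\in Z$, we obtain
\[q^n\sigma_n=q^n\,|Z\cap\F|+\sum_{x\in\F^\times}Y_\F(x^Q-1/x)+O(q^n).\]
Proposition \ref{p.sum} completes the proof.
\end{proof}

The Fej\'er kernel $\sum_{|n|<N}(1-|n|/N)e^{in\theta}$ is nonnegative and equals $N$ at $\theta=0$. Hence
\begin{equation}\label{eq.fejer}
N\rho_a\le\sum_{|n|<N}\Big(1-\frac{|n|}N\Big)\sigma_n .
\end{equation}
Take $N=Aa$ with $A$ even. If each $\sigma_n$ is replaced by the number of fixed points of $\Fr^n$ on $Z$, the right side becomes exactly $N\omega_a$, because every orbit length divides $N$. This replacement lowers the term $n=0$ by $b-(Q+1)\le3Q$. By Lemma \ref{l.trace}, it changes each other term by $O_A(Q^{3/4})$. Thus
\[\rho_a\le\omega_a+\frac{3Q}{Aa}+O_A(Q^{3/4}).\]
Here $A$ can be taken arbitrarily large. On the other hand, $\Lambda$ injects into $E_a(K)$ by Proposition \ref{p.height}. We conclude that
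\begin{equation}\label{eq.rank}
\omega_a-5\le\rk E_a(K)\le\rho_a\le\omega_a+o(Q/a).
\end{equation}
Together with \eqref{eq.omega}, this proves Theorem \ref{th.B}. \qed

\section{Bounds on the regulator}\label{s.reg}

We now prove Theorem \ref{th.A}. Let $L=E_a(K)/E_a(K)_{\mathrm{tors}}$, and let $r$ be its rank.

Since $\Lambda$ is a direct summand of $\Z^Z$, the space $\Lambda/p\Lambda$ embeds in $\F_p^Z$. By Proposition \ref{p.sat}, the kernel of $\Lambda/p\Lambda\to E_a(K)/pE_a(K)$ has dimension at most $1$. The $p$-primary torsion of $E_a(K)$ is cyclic, so the kernel of $\Lambda/p\Lambda\to L/pL$ has dimension at most $2$. Its image therefore has dimension
\[s\ge\omega_a-7 .\]
Choose $s$ elements of $\Lambda$ whose images in $L/pL$ are independent. The corresponding points can be completed to a basis of $L\otimes\Z_{(p)}$.

The integers $2$, $4$ and $4Q+4$ are prime to $p$. By Proposition \ref{p.red} and (H2), the Gram matrix of this basis has entries in $\Z_{(p)}$. By Proposition \ref{p.height}, its upper left $s\times s$ block is divisible by $Q$. Every term in the expansion of the determinant contains at least $2s-r$ entries of this block. Hence
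\begin{equation}\label{eq.pval}
p^{\ord_p\Reg(E_a)}\ge Q^{2s-r}.
\end{equation}

Next we bound the denominator of $\Reg(E_a)$. The points meeting the identity component at $\infty$ give a sublattice of $L$ whose index divides $4Q+4$. By (H2), the pairing on this sublattice has values in $\frac14\Z$. So $4^r(4Q+4)^2\Reg(E_a)$ is a positive integer, and \eqref{eq.pval} gives
\begin{equation}\label{eq.arch}
\Reg(E_a)\ge\frac{Q^{2s-r}}{4^r(4Q+4)^2}.
\end{equation}

By \eqref{eq.omega} and \eqref{eq.rank}, we have $r=O(Q/a)$ and $2s-r\ge(1-o(1))\,Q/(2a)$. The logarithm of the denominator in \eqref{eq.arch} is thus $o(Q)$, while
\[\log Q^{2s-r}\ge(1-o(1))\,\frac Q2\log q=\Big(\frac12-o(1)\Big)\log H(E_a).\]
So \eqref{eq.arch} and \eqref{eq.pval} give the two inequalities of Theorem \ref{th.A}. \qed

\section{Application to the Brauer--Siegel ratio}\label{s.BS}

It remains to prove Theorem \ref{th.C}. The first inequality in (i) follows from Theorem \ref{th.A} and the upper bound in \eqref{eq.HP}. The second follows from Theorem \ref{th.A} and $|\sha(E_a)|\ge1$.

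For (ii), we allow implied constants to depend on $K'$. Since $E_a$ is semistable, we have $H(E_a/K')=H(E_a)^e$. Let $L'$ be $E_a(K')$ modulo torsion, and let $r'$ be its rank. The $L$-function of $E_a$ over $K'$ has degree $O(Q)$. By Hasse's bound, its normalised power sums are $O(q^{n/2})$ for $n\ge1$. The analogue of \eqref{eq.fejer} gives $r'\ll Q/N+q^{N/2}$ for every $N$, so $r'=o(Q)$.

The pairing over $K'$ restricts on $L$ to $e$ times the pairing over $K$. Let $L''$ be the kernel of the trace map $L'\to L$. It is orthogonal to $L$, and $eL'\subset L\oplus L''$. Therefore
\[\Reg(E_a/K')\ge e^{-2r'}\cdot\Reg(E_a)\cdot\det L'' .\]
Over $K'$, the bad fibers away from $\infty$ have type $\mathrm I_n$ with $n\le4e$. There are at most $e$ places above $\infty$, and at each of them $n\le4e(Q+1)$. The argument which led to \eqref{eq.arch} shows that
\[\det L''\ge\big((4e)!\big)^{-r'}\big(4e(Q+1)\big)^{-2e}.\]
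Hence $\log\Reg(E_a/K')\ge\log\Reg(E_a)-o(Q)$, and the inequality in (ii) follows from Theorem \ref{th.A}. Every global function field with constant field $\F_q$ is a finite separable extension of $\F_q(t)$, which gives the last assertion. \qed

\end{document}
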